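\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\renewcommand{\tilde}{\widetilde}

\title{A Fr\"oberg Theorem for 3-Cut Complexes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The facets of the $k$-cut complex of a graph are the complements of its disconnected $k$-sets. By theorems of Fr\"oberg and of Eagon and Reiner, the $2$-cut complex is Cohen--Macaulay, shellable or vertex decomposable exactly when the graph is chordal. We characterize the graphs whose $3$-cut complex is Cohen--Macaulay, and thereby the graphs whose $3$-path ideal has a linear resolution. Apart from four exceptional graphs, every obstruction is a $2$-cycle made of triangles and squares of the graph. For $k=3$ we also characterize vertex decomposability, classify the planar minimal nonshellable graphs, and show that the three properties are distinct and that the first depends on the field. For every $k\ge3$ we prove the three conjectures of Bayer et al.\ on squared cycles.
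\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{$k$-cut complex} $\Delta_k(G)$ of a graph $G$ is generated by the complements of the $k$-sets of vertices that induce disconnected subgraphs. Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue \cite{B1} began the systematic study of these complexes, with the aim of extending the following theorem to higher degree.

\begin{theorem}[Fr\"oberg \cite{Fr}, Eagon--Reiner \cite{ER}]\label{thm:Fr}
For a graph $G$ and a field $\K$ the following are equivalent: $G$ is chordal; $\Delta_2(G)$ is Cohen--Macaulay over $\K$; $\Delta_2(G)$ is shellable; $\Delta_2(G)$ is vertex decomposable.
\end{theorem}

They proved that chordal graphs have shellable $3$-cut complexes, raised the problem of describing the minimal nonshellable graphs, and made three conjectures about squared cycles. Later work has gone one family at a time. Shellability of $\Delta_3$ is known, for instance, for grids \cite{B2}, squared cycles \cite{CSV}, powers of long cycles \cite{CS1}, and circular and M\"obius ladders \cite{CS2}. The introduction of \cite{CS2} surveys these results.

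The same problem has arisen in commutative algebra. The \emph{$3$-path ideal} of a graph $H$ is generated by the monomials $x_ax_bx_c$ for which $abc$ is a path in $H$. By \cite{ER}, it has a linear resolution if and only if $\Delta_3(\overline H)$ is Cohen--Macaulay, where $\overline H$ is the complement of $H$. Banerjee \cite{Ban} studied gap-free graphs $H$. Das, Roy and Saha settled the case of chordal $H$ and asked for a characterization in general \cite[Question~5.11]{DRS}.

We give such a characterization. A graph is chordal exactly when, in each induced subgraph, every cycle is a sum of triangles. The condition for $k=3$ is the analogous one in the next dimension. Let $X(G)$ be the $2$-complex obtained from $G$ by attaching a disk to every induced cycle of length $3$ or $4$. The \emph{elementary spheres} are four graphs for which this complex is a $2$-sphere: $K_4$, and the joins of two nonadjacent vertices with a noncomplete graph on three vertices. We call $G$ \emph{$2$-chordal over $\K$} if, for every induced subgraph $G'$ of $G$, the space $H_2(X(G');\K)$ is spanned by the fundamental classes of the induced elementary spheres of $G'$.

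\begin{theorem}\label{thm:main}
Let $G$ be any graph and $\K$ any field. Then $\Delta_3(G)$ is Cohen--Macaulay over $\K$ if and only if $G$ is $2$-chordal over $\K$ and has no induced subgraph isomorphic to
\[
\overline{K_3+K_3}=K_{3,3},\qquad \overline{K_3+P_3},\qquad \overline{P_3+P_3}\qquad\text{or}\qquad\overline{C_7}.
\]
\end{theorem}

Here $+$ denotes disjoint union and $P_3$ is the path on three vertices. We call these four graphs \emph{exceptional}. A homological condition cannot be avoided. For every finite $2$-complex $K$ there is a bipartite graph whose $3$-cut complex is Cohen--Macaulay over $\K$ exactly when $H_2(K;\K)=0$ (Theorem~\ref{thm:Hasse}). For planar graphs the criterion becomes purely combinatorial, and it decides shellability too. The induced cycles of Fr\"oberg's theorem are replaced there by induced polyhedra (Theorem~\ref{thm:planar}).

Several of our tools come from earlier work. Filling in the triangles and squares of a graph is standard in discrete homotopy theory \cite{BKLW}. Homological versions of chordality for simplicial complexes appear in \cite{ANS,CF}, and the Alexander dual of the cut complex was used for ladders in \cite{ABDG}. The main step in proving Theorem~\ref{thm:main} is to show that homology in degrees above two contributes only four minimal obstructions. For this we use the socle theorem of Novik and Swartz \cite{NS}.

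Sections~\ref{sec:def} and~\ref{sec:back} fix notation and state the results we quote. Section~\ref{sec:con} gives a method for building shellings. Section~\ref{sec:three} contains the proof of Theorem~\ref{thm:main} and our criteria for vertex decomposability and shellability. In Section~\ref{sec:fam} we treat planar graphs and face posets, and we prove \cite[Conjectures~7.23--7.25]{B1} on squared cycles. The case $k=3$ of the last of these conjectures is the theorem of \cite{CSV}. Table~\ref{tab} lists the results.

\begin{table}[htbp]
\caption{Results on $\Delta_k(G)$}\label{tab}
\centering\small
\begin{tabular}{|l|c|l|l|}\hline
Graphs & $k$ & Result & Reference\\ \hline\hline
All & $3$ & Criterion for being Cohen--Macaulay & Theorem~\ref{thm:main}\\ \hline
All & $3$ & Criterion for vertex decomposability & Theorem~\ref{thm:VD}\\ \hline
Planar & $3$ & Shellable $\iff$ no induced polyhedral hole & Theorem~\ref{thm:planar}\\ \hline
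Face posets & $3$ & Field dependence; Cohen--Macaulay $\not\Rightarrow$ shellable & Theorem~\ref{thm:Hasse}\\ \hline
Girth $\ge k+2$ & $\ge3$ & Shellable & Proposition~\ref{prop:girth}\\ \hline
Squared cycle $W_n$ & $\ge3$ & Shellable for $n\ge k+6$; homotopy type for $n\ge k+5$ & Theorem~\ref{thm:W}\\ \hline
\end{tabular}
\end{table}

\section{Definitions}\label{sec:def}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices. A set $W\subseteq V$ is \emph{connected} if the induced subgraph $G[W]$ is connected. We write $N(v)$ for the set of neighbors of $v$, and put $d_v=|N(v)|$ and $N(u,v)=N(u)\cap N(v)$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. The deletion of a vertex $v$ from a graph or complex $\Sigma$ is $\Sigma-v$.

\begin{df}
The complex $\Gamma_k(G)$ consists of the subsets of $V$ that contain no disconnected $k$-set. It is the Alexander dual of $\Delta_k(G)$: a set $\sigma$ lies in $\Delta_k(G)$ exactly when $V\setminus\sigma\notin\Gamma_k(G)$. We write $\Gamma(G)=\Gamma_3(G)$. Its faces are the \emph{near-cliques} of $G$, that is, the sets in which each vertex is adjacent to all but at most one of the others.
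\end{df}

Note that $\Gamma_k(G[W])$ is the subcomplex of $\Gamma_k(G)$ induced on $W$, and that $X(G[W])$ is a subcomplex of $X(G)$.

\begin{df}
An ordering of the facets of a pure complex is a \emph{shelling} if, for each facet, the set of its faces that lie in no earlier facet has a unique minimal element. A pure complex $\Delta$ is \emph{vertex decomposable} if it has at most one facet, or if it has a vertex $v$ such that $\Delta-v$ is pure of dimension $\dim\Delta$ and both $\Delta-v$ and $\lk_\Delta v$ are vertex decomposable.
\end{df}

Vertex decomposable complexes are shellable, and shellable complexes are Cohen--Macaulay over every field. All three properties pass to links \cite{PB,St}. The void complex has all three by convention.

\begin{df}
A face is \emph{free} if it lies in exactly one facet, which may be the face itself. To \emph{delete} a face is to remove all faces that contain it.
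\end{df}

Deleting a free face that is not a facet is a collapse, and so preserves the homotopy type.

\begin{df}
A graph is \emph{reduced} if it has no induced elementary sphere. Equivalently, it contains no $K_4$, and $|N(u,v)|\le2$ for all nonadjacent $u,v$.
\end{df}

The exceptional graphs are not reduced, since in each of them nonadjacent vertices have three common neighbors.

\section{Background from topology and algebra}\label{sec:back}

\begin{prop}[{\cite[Lemma~4.5, Corollary~5.2]{B1}}]\label{prop:B1}\leavevmode
\begin{enumerate}
\item The complex $\Delta_k(G[V\setminus W])$ is the link of $W$ in $\Delta_k(G)$ if $W$ is a face, and is void otherwise.
\item Suppose that $\Delta_3(G)$ is not shellable, but that $\Delta_3(G')$ is shellable for every proper induced subgraph $G'$. Then $G$ cannot be disconnected by removing a near-clique.
\end{enumerate}
\end{prop}

A graph as in (2) is called \emph{minimal nonshellable}. If $\Delta_k(G)$ is not void, Alexander duality gives
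\begin{equation}\label{eq:AD}
\tilde H_i(\Delta_k(G);\K)\cong\tilde H^{\,n-i-3}(\Gamma_k(G);\K).
\end{equation}
By (1), Reisner's criterion \cite{St} therefore takes the form
\begin{equation}\label{eq:Reisner}
\Delta_3(G)\text{ is Cohen--Macaulay over }\K\iff H_j(\Gamma(G[W]);\K)=0\text{ for all }W\subseteq V,\ j\ge2.
\end{equation}
For a vertex $u$ of a complex $\Sigma$ we have the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\tilde H_j(\Sigma-u)\to\tilde H_j(\Sigma)\to\tilde H_{j-1}(\lk_\Sigma u)\to\tilde H_{j-1}(\Sigma-u).
\end{equation}

A pure complex is \emph{Buchsbaum} if the links of its vertices are Cohen--Macaulay. The socle $\Soc A$ of a standard graded algebra $A$ consists of the elements annihilated by $A_1$.

\begin{theorem}[Schenzel \cite{Sch}; Novik--Swartz {\cite[Section~3]{NS}}]\label{thm:NS}
Let $\Delta$ be a Buchsbaum complex of dimension $D-1$ over an infinite field $\K$, with $h$-vector $(h_0,\dots,h_D)$ and reduced Betti numbers $\beta_i$. Let $A$ be the quotient of $\K[\Delta]$ by a linear system of parameters. Then for $0\le i\le D$,
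\[
\dim A_i=h_i+\binom Di\sum_{l=0}^{i-1}(-1)^{i-l-1}\beta_{l-1}
\qquad\text{and}\qquad
\dim(\Soc A)_i\ge\binom Di\beta_{i-1}.
\]
\end{theorem}

\begin{theorem}[Gerstenhaber--Rothaus \cite{GR}]\label{thm:GR}
Let $\pi$ be a finite group, $F_r$ a free group of rank $r$, and $w_1,\dots,w_r\in\pi*F_r$. Suppose that the $r\times r$ matrix of exponent sums of the free generators in the $w_i$ is nonsingular. Then $\pi$ embeds in $(\pi*F_r)/\langle\!\langle w_1,\dots,w_r\rangle\!\rangle$.
\end{theorem}

\section{Constructive Theorems}\label{sec:con}

Shellings of a complex correspond to deletions of free faces in its Alexander dual; see for example \cite{Do}. We use a relative form of this correspondence, which handles one vertex of the graph at a time.

\begin{lemma}\label{lem:ext}
Let $v\in V$, and suppose that $\Delta_k(G-v)$ is shellable. If $\Gamma_k(G-v)$ can be turned into $\lk_{\Gamma_k(G)}v$ by successively deleting free faces of cardinality $k-1$, then $\Delta_k(G)$ is shellable.
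\end{lemma}

\begin{proof}
Let $D_1,\dots,D_t$ be the deleted faces, in order. They are exactly the $(k-1)$-subsets $D$ of $V-v$ with $D+v$ disconnected. So the facets of $\Delta_k(G)$ that avoid $v$ are the sets $F_i=V\setminus(D_i+v)$. List first the facets that contain $v$, following a shelling of $\Delta_k(G-v)$, and then $F_1,\dots,F_t$.

The faces of $F_i$ are the sets $V\setminus(\sigma+v)$ with $D_i\subseteq\sigma\subseteq V-v$. Such a face lies in no earlier facet exactly when $\sigma$ contains no disconnected $k$-set and none of $D_1,\dots,D_{i-1}$. This says that $\sigma$ is still present when $D_i$ is deleted. Since $D_i$ is free at that moment, there is a unique maximal such $\sigma$.
\end{proof}

\begin{prop}\label{prop:girth}
If $k\ge3$ and $G$ has girth at least $k+2$, then $\Delta_k(G)$ is shellable.
\end{prop}

\begin{proof}
Every $(k+1)$-set induces a forest, and so is not a face of $\Gamma_k(G)$. Fix $v\in V$. In each connected $k$-set $S\subseteq V-v$ choose a cut vertex $x$. If $S-x+y$ were connected for some $y\notin S$, then $S+y$ would contain a cycle. Hence $S-x$ is free in $\Gamma_k(G-v)$ and is not in the link of $v$. Delete these faces. The remaining faces outside the link are facets of cardinality $k-1$, and we delete them too. Now apply Lemma~\ref{lem:ext} and induction on $n$.
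\end{proof}

\section{The case $k=3$}\label{sec:three}

In this section $\Delta=\Delta_3(G)$ and $\Gamma=\Gamma(G)$. Homology has coefficients in $\K$ unless we say otherwise.

\subsection{The second homology}

\begin{prop}\label{prop:H2}
The space $H_2(\Gamma)$ is isomorphic to the quotient of $H_2(X(G))$ by the span of the fundamental classes of the induced elementary spheres of $G$.
\end{prop}

\begin{proof}
The $2$-faces of $\Gamma$ are the triangles of $G$ and the induced paths $uav$. Each contains at most one nonedge of $G$. Let $C'$ be the space of $2$-chains of $\Gamma$ whose boundary is supported on edges of $G$, and let $B\subseteq C'$ be the space of boundaries. Then $H_2(\Gamma)$ is the kernel of $\partial\colon C'/B\to C_1(G)$.

A chain lies in $C'$ exactly when, for each nonedge $uv$, the coefficients of the simplices $[u,a,v]$ sum to zero. So $C'$ is generated by the oriented triangles of $G$ and the chains
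\[
q(u,v;a,b)=[u,a,v]-[u,b,v],\qquad uv\notin E,\quad a\ne b\text{ in }N(u,v).
\]
The defining relations are antisymmetry in $u,v$ and in $a,b$, together with
\begin{equation}\label{eq:three}
q(u,v;a,b)+q(u,v;b,c)+q(u,v;c,a)=0.
\end{equation}
The boundary of $q(u,v;a,b)$ is the oriented $4$-cycle $uavb$.

The space $B$ is spanned by the boundaries of the copies of $K_4$ and by the chains
\[
\partial[u,a,b,v]=q(u,v;a,b)-\big([a,b,u]-[a,b,v]\big),
\]
with $u,v,a,b$ as above. If $ab\in E$, this chain identifies $q(u,v;a,b)$ with a sum of two triangles. If $ab\notin E$, it identifies $q(u,v;a,b)$ with $q(a,b;v,u)$, which belongs to the same oriented induced $4$-cycle. Thus $C'/B$ is the quotient of $C_2(X(G))$ by the fundamental cycles of the copies of $K_4$ and the images of the relations \eqref{eq:three}. This identification commutes with the boundary maps.

If $\{a,b,c\}$ is not a triangle, the image of \eqref{eq:three} is the fundamental cycle of the elementary sphere on $\{u,v,a,b,c\}$. If it is a triangle, the image is a sum of the fundamental cycles of two copies of $K_4$. Every elementary sphere other than $K_4$ arises in the first way. Taking kernels proves the claim.
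\end{proof}

\subsection{The exceptional graphs}

In the next three lemmas we assume that
\begin{equation}\label{eq:min}
\Delta\text{ is not Cohen--Macaulay},\qquad \Delta_3(G-v)\text{ is Cohen--Macaulay for all }v,\qquad H_2(\Gamma)=0.
\end{equation}
Extending the field changes none of these conditions, so we take $\K$ to be infinite.

\begin{lemma}\label{lem:count}
We have $n\ge6$ and $H_3(\Gamma)\ne0$, and $G$ has exactly $n(n-3)$ connected $3$-sets.
\end{lemma}

\begin{proof}
Put $D=n-3$. The complex $\Delta$ is Buchsbaum of dimension $D-1$, and we use the notation of Theorem~\ref{thm:NS}. Since $\Delta$ has at most $D+3$ vertices, $A$ is a quotient of $\K[x,y,z]$. By \eqref{eq:AD}, $\beta_{D-2}=\dim H_2(\Gamma)=0$. As $\Delta$ is not Cohen--Macaulay, $\beta_{i-1}\neq0$ for some $i$ with $1\le i\le D-2$. In particular $n\ge6$. For any such $i$,
\[
\binom{i+2}{i}\le\binom Di\le\binom Di\beta_{i-1}\le\dim(\Soc A)_i\le\dim A_i\le\binom{i+2}{i}.
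\]
So equality holds throughout. It follows that $i=D-2$, that $\dim H_3(\Gamma)=\beta_{D-3}=1$, and that $\beta_j=0$ for $j<D-3$. Moreover $A_{D-2}$ has the largest possible dimension and lies in the socle. Hence $A\cong\K[x,y,z]/(x,y,z)^{D-1}$.

Schenzel's formula now gives
\[
h_j=\binom{j+2}{2}\quad(0\le j\le D-2),\qquad h_{D-1}=-D,\qquad h_D=1.
\]
The number of facets of $\Delta$ is $\sum_jh_j=\binom{n-2}{3}-n+4$. The number of connected $3$-sets is therefore $\binom n3-\binom{n-2}3+n-4=n(n-3)$.
\end{proof}

\begin{lemma}\label{lem:common}
If $u$ and $v$ are nonadjacent, then $N(u,v)$ contains a disconnected $3$-set.
\end{lemma}

\begin{proof}
Let $L=\lk_\Gamma u$. We apply \eqref{eq:MV} three times, using \eqref{eq:Reisner} for the proper induced subgraphs of $G$. Since $H_3(\Gamma)\ne0$ and $H_3(\Gamma-u)=0$, we have $H_2(L)\ne0$. Since $L-v$ is the link of $u$ in $\Gamma-v$, and $H_3(\Gamma-v)=H_2(\Gamma-u-v)=0$, we have $H_2(L-v)=0$. Hence $H_1(\lk_Lv)\neq0$. As $u$ and $v$ are nonadjacent, $\lk_Lv=\Gamma(G[N(u,v)])$. This complex is not a simplex, so $N(u,v)$ is not a near-clique.
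\end{proof}

\begin{lemma}\label{lem:class}
The graph $G$ is exceptional.
\end{lemma}

\begin{proof}
Let $t$ be the number of triangles of $G$, and let $p=\sum_{uv\notin E}|N(u,v)|$ be the number of induced paths on three vertices. Then $p+3t=\sum_v\binom{d_v}2$, and $p+t=n(n-3)$ by Lemma~\ref{lem:count}. So $3n(n-3)=\sum_v\binom{d_v}2+2p$. The number of nonedges is $\frac12\sum_v(n-1-d_v)$, and so this equation can be written as
\[
\sum_{v\in V}\frac{(d_v-3)(d_v-4)}2+2\sum_{uv\notin E}\big(|N(u,v)|-3\big)=0.
\]
Every term is nonnegative, by Lemma~\ref{lem:common}. Therefore every degree is $3$ or $4$, and $N(u,v)$ is a disconnected $3$-set for every nonedge $uv$.

Suppose that $d_v=3$ for some $v$. Since $n\ge6$, the vertex $v$ has two nonneighbors $u,u'$, and $N(u,v)=N(u',v)=N(v)$. The disconnected sets $N(v)$ and $\{v,u,u'\}$ are then completely joined to each other, so they induce one of the first three exceptional graphs. The $3$-cut complex of this graph consists of two disjoint $2$-simplices, and is not Cohen--Macaulay. By \eqref{eq:min}, this graph is all of $G$.

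Now suppose that $G$ is $4$-regular, and let $e_v$ be the number of edges inside $N(v)$. Counting the edges from $N(v)$ to the nonneighbors of $v$ gives $3(n-5)=12-2e_v$. So either $n=7$, or $n=9$ and $G$ is triangle-free. In the second case a nonneighbor $u$ of $v$ has three neighbors in $N(v)$, and its fourth neighbor $u'$ is another nonneighbor of $v$. The $3$-subsets $N(u,v)$ and $N(u',v)$ of $N(v)$ intersect, which produces a triangle. Hence $n=7$, and $\overline G$ is $C_7$ or $C_3+C_4$. In the latter case two vertices of the $C_3$ would have four common neighbors in $G$. Thus $G=\overline{C_7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:H2}, $G$ is $2$-chordal exactly when $H_2(\Gamma(G[W]))=0$ for all $W$. This is necessary by \eqref{eq:Reisner}. We have seen that the first three exceptional graphs do not have Cohen--Macaulay $3$-cut complexes. The fourth is isomorphic to the squared cycle $W_7$, whose $3$-cut complex is $3$-dimensional and homotopy equivalent to $\bbS^1$ \cite[Proposition~7.27]{B1}. By Proposition~\ref{prop:B1}(1), both conditions of the theorem are necessary.

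Conversely, let $G$ be $2$-chordal, and suppose that $\Delta_3(G)$ is not Cohen--Macaulay. A minimal induced subgraph with the latter property satisfies \eqref{eq:min}. It is exceptional by Lemma~\ref{lem:class}.
\end{proof}

\begin{rem}
The complexes $\Delta$ in Lemma~\ref{lem:count} are Buchsbaum complexes of minimal multiplicity in the sense of Terai and Yoshida \cite{TY}, whose examples include the Alexander duals of boundaries of cyclic $4$-polytopes.
\end{rem}

\subsection{Vertex decomposability}

A graph is chordal exactly when each nonempty induced subgraph has a vertex whose neighborhood is a clique. This description also has an analogue for $k=3$.

\begin{theorem}\label{thm:VD}
The complex $\Delta_3(G)$ is vertex decomposable if and only if every nonempty induced subgraph of $G$ has a vertex whose neighborhood in that subgraph is a near-clique.
\end{theorem}

\begin{proof}
Suppose that $\Delta$ is vertex decomposable. By Proposition~\ref{prop:B1}(1), it suffices to find one such vertex in $G$ itself. If $\Delta$ is void, any vertex will do. If $\Delta$ has one facet, take a vertex of the unique disconnected $3$-set. Otherwise choose $v$ with $\Delta-v$ pure of dimension $\dim\Delta$. If $T\subseteq N(v)$ were a disconnected $3$-set, then $V\setminus(T+v)$ would lie in a facet avoiding $v$. So $T-x+v$ would be disconnected for some $x\in T$, which is false.

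For the converse, choose $v$ with $N(v)$ a near-clique. Let $G'$ be the graph on $V-v$ whose edges are the pairs $xy$ with $\{v,x,y\}$ connected. In $G'$ the set $N(v)$ is a clique and its complement is independent, so $G'$ is chordal. The facets of $\Delta$ that avoid $v$ are the facets of $\Delta_2(G')$. A triangle of $G'$ either lies in $N(v)$, or has a vertex outside $N(v)$ that is adjacent in $G$ to the other two. In both cases it is connected in $G$. So every disconnected $3$-set of $G-v$ contains a nonedge of $G'$, and therefore $\Delta-v=\Delta_2(G')$. This complex is vertex decomposable by Theorem~\ref{thm:Fr}. If $v$ is not a vertex of $\Delta$, we are done. Otherwise $\lk_\Delta v=\Delta_3(G-v)$ is vertex decomposable by induction, and hence so is $\Delta$.
\end{proof}

\subsection{Reduced graphs}

\begin{prop}\label{prop:reduced}
Let $G$ be reduced.
\begin{enumerate}
\item $\Delta_3(G)$ is Cohen--Macaulay over $\K$ if and only if $H_2(X(G);\K)=0$.
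\item If $G$ is connected and has $r$ pairs of vertices at distance at least $3$, then $\Gamma(G)\simeq X(G)\vee\bigvee_r\bbS^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main}, because the vanishing of $H_2$ passes to subcomplexes of a $2$-complex.

For (2), each nonedge $xy$ of $G$ lies in a unique facet of $\Gamma$, namely $\{x,y\}\cup N(x,y)$. This facet contains a second nonedge only if it is an induced $4$-cycle. Choose one diagonal in each induced $4$-cycle. Cutting the squares along these diagonals makes $X(G)$ a subcomplex of $\Gamma$. Since $G$ contains no $K_4$, deleting all other nonedges turns $\Gamma$ into $X(G)$. Each deletion is a collapse, except for the $r$ pairs with $N(x,y)=\emptyset$, which are facets.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $G$ be reduced, and suppose that each edge lies in at most two $2$-cells of $X(G)$. Then $\Delta_3(G)$ is shellable if and only if $H_2(X(G);\Ftwo)=0$.
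\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:reduced}. So suppose that $H_2(X(G);\Ftwo)=0$. Fix $v\in V$ and put $L=\lk_\Gamma v$. All the hypotheses pass to $G-v$. By induction and Lemma~\ref{lem:ext}, it suffices to turn $\Gamma(G-v)$ into $L$ by deleting free faces of cardinality $2$.

A nonedge $ab$ belongs to $L$ exactly when $v\in N(a,b)$. In that case it is not a diagonal of an induced $4$-cycle of $G-v$, and every face of $\Gamma(G-v)$ containing it belongs to $L$. Choose diagonals in $G-v$ as in the previous proof, and delete the nonedges that are neither chosen diagonals nor faces of $L$. They are free, and what remains is $L\cup X(G-v)$.

Call an edge of $G$ \emph{near} if it meets $N(v)$, and call a $2$-cell of $X(G)$ \emph{near} if all its edges are near. The other edges and cells are \emph{remote}; none of them contains $v$. An edge of $G-v$ belongs to $L$ exactly when it is near. A near square has a diagonal inside $N(v)$, and so contains $v$. A near triangle of $G-v$ has two vertices in $N(v)$, and so belongs to $L$. It therefore remains to remove the remote cells and edges.

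We claim that for every nonempty set $\mathcal R$ of remote cells, some remote edge lies in exactly one member of $\mathcal R$. Otherwise each remote edge lies in zero or two members, and the mod $2$ boundary of $\sum_{R\in\mathcal R}R$ consists of near edges. The graph of near edges has a spanning tree formed by the edges at $v$, together with one edge to $N(v)$ from each vertex at distance $2$ from $v$. Its fundamental cycles have the form $vab$ or $vaxb$ with $a,b\in N(v)$. Each of these bounds a near cell or a pair of near triangles. Adding near cells to $\mathcal R$ thus gives a nonzero mod $2$ cycle, a contradiction.

By the claim we can remove the remote cells one at a time. At each step we delete a remote edge that lies in just one remaining cell. If that cell is a square, we then delete its diagonal, which has become free. The remote edges left at the end are facets, and we delete them.
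\end{proof}

Theorem~\ref{thm:surface} recovers the shellability of $\Delta_3$ for square and hexagonal grids, for circular and M\"obius ladders with at least ten vertices, and for squared cycles with at least nine. In each case $X(G)$ is a graph, a disk, an annulus or a M\"obius band.

\section{Families of graphs}\label{sec:fam}

\subsection{Planar graphs}

\begin{df}
A \emph{polyhedral hole} is a $3$-connected plane graph with at least six vertices in which every face has length $3$ or $4$, and no cycle of length $3$ or $4$ has vertices on both sides.
\end{df}

Examples are the triangular prism, the cube, the square antiprism and the icosahedron.

\begin{theorem}\label{thm:planar}
For a planar graph $G$ the following are equivalent:
\begin{enumerate}
\item $\Delta_3(G)$ is shellable;
\item $\Delta_3(G)$ is Cohen--Macaulay over some field;
\item no induced subgraph of $G$ is a polyhedral hole.
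\end{enumerate}
The planar minimal nonshellable graphs are exactly the polyhedral holes.
\end{theorem}

\begin{proof}
Let $P$ be a $3$-connected plane graph with at least six vertices, in which no cycle of length at most $4$ has vertices on both sides. Then $P$ has no subgraph $K_4$ or $K_{2,3}$. Indeed, a further vertex would lie in a region of that subgraph, and the boundary of the region would have vertices on both sides. Hence $P$ is reduced. Every induced cycle of length at most $4$ bounds a face, and the faces of a $3$-connected plane graph are bounded by induced cycles. So $X(P)$ is the subcomplex of the sphere formed by $P$ and its faces of length at most $4$.

If $P$ has a longer face, then $\Delta_3(P)$ is shellable by Theorem~\ref{thm:surface}. Otherwise $P$ is a polyhedral hole and $X(P)=\bbS^2$. Then $\Delta_3(P)$ is not Cohen--Macaulay over any field, while Theorem~\ref{thm:surface} gives shellability for every proper induced subgraph. Thus polyhedral holes are minimal nonshellable, and (1)$\Rightarrow$(2)$\Rightarrow$(3).

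Now let $P$ be any planar minimal nonshellable graph. Sets of size at most $2$ are near-cliques, and so are the vertex sets of cycles of length at most $4$. By Proposition~\ref{prop:B1}(2), none of them separates $P$. Since $\Delta_3(P)$ is not void, $P$ has a separating set of size $|V(P)|-3$, and so $|V(P)|\ge6$. Hence $P$ is as in the first paragraph, and must be a polyhedral hole. This also proves (3)$\Rightarrow$(1).
\end{proof}

\subsection{Face posets}

For a finite $2$-dimensional simplicial complex $K$, let $G_K$ be the Hasse diagram of its poset of nonempty faces.

\begin{theorem}\label{thm:Hasse}\leavevmode
\begin{enumerate}
\item $\Delta_3(G_K)$ is Cohen--Macaulay over $\K$ if and only if $H_2(K;\K)=0$.
\item If $K$ is a closed connected surface, then $G_K$ is minimal nonshellable.
\item If $K$ is acyclic over $\bbZ$ and $\pi_1(K)$ is finite and nontrivial, then $\Delta_3(G_K)$ is Cohen--Macaulay over every field but is not shellable.
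\end{enumerate}
\end{theorem}

\begin{proof}
The graph $G_K$ is bipartite, and any two of its vertices have at most two common neighbors. So it is reduced. Its $4$-cycles are the intervals between a vertex of $K$ and a triangle containing it. Hence $X(G_K)$ is the subdivision of $K$ that cuts each triangle into three quadrilaterals. Now (1) follows from Proposition~\ref{prop:reduced}, and (2) follows from Theorem~\ref{thm:surface}.

For (3), only nonshellability remains to be proved. We have $\Gamma(G_K)\simeq K\vee\bigvee_r\bbS^1$ for some $r$. This space has Euler characteristic $1-r$ and fundamental group $\pi*F_r$, where $\pi=\pi_1(K)$. Suppose that $\Delta_3(G_K)$ has a shelling, and let $T_1,\dots,T_s$ be the complements of the facets in this order. Let $\Gamma^i$ consist of the vertex sets that contain none of $T_1,\dots,T_i$. Then $\Gamma^0$ is a simplex and $\Gamma^s=\Gamma(G_K)$.

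The shelling condition says that $T_i$ is free in $\Gamma^{i-1}$. So $\Gamma^{i-1}$ either collapses to $\Gamma^i$, or arises from it by attaching a $2$-cell. Comparing Euler characteristics shows that the second case occurs exactly $r$ times. Thus $\pi*F_r$ is the normal closure of $r$ elements. Their images generate $\bbZ^r$, so their matrix of exponent sums is nonsingular. By Theorem~\ref{thm:GR}, $\pi$ embeds in the trivial group, a contradiction.
\end{proof}

\begin{cor}\label{cor:distinct}
For $3$-cut complexes, both implications
\[
\text{vertex decomposable}\implies\text{shellable}\implies\text{Cohen--Macaulay over every field}
\]
are strict. For every integer $\ell\ge2$ there is a bipartite graph whose $3$-cut complex is Cohen--Macaulay over $\K$ exactly when $\ell\ne0$ in $\K$.
\end{cor}

\begin{proof}
The Petersen graph separates the first two properties, by Proposition~\ref{prop:girth} and Theorem~\ref{thm:VD}. To separate the last two, apply Theorem~\ref{thm:Hasse}(3) to a triangulated presentation complex of the binary icosahedral group $\langle s,t\mid s^3=t^5=(st)^2\rangle$. For the final statement, let $K$ triangulate a disk attached to a circle by a map of degree $\ell$.
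\end{proof}

Torsion was previously found in a $13$-cut complex \cite[Remark~4.2]{B1}. By Theorem~\ref{thm:Fr}, $k=3$ is the least value for which the field can matter in the Cohen--Macaulay property.

\subsection{Squared cycles}

The \emph{squared cycle} $W_n$ has vertex set $\bbZ_n$, with $i$ adjacent to $i\pm1$ and $i\pm2$. The complex $\Delta_k(W_n)$ is void for $n\le k+3$, and is homotopy equivalent to $\bbS^1$ for $n=k+4$ \cite{B1}. We settle the remaining cases. From now on $k\ge3$, $m=n-k\ge5$ and $\Delta=\Delta_k(W_n)$.

\begin{theorem}\label{thm:W}\leavevmode
\begin{enumerate}
\item If $m\ge6$, then $\Delta$ is shellable. It is homotopy equivalent to a wedge of
\[
\beta(n,k)=\binom{n-1}{k-1}-\frac nk\binom km+\frac n{k+1}\binom{k+1}{m-1}-n\sum_{p=1}^{m-2}\binom{k-1}p
\]
spheres of dimension $m-1$. In particular $\beta(n,3)=\binom{n-4}2-9$.
\item If $m=5$, then $\Delta\simeq\bbS^3\vee\bigvee_b\bbS^4$, where $b=(k-3)(k-2)(k+5)/6$.
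\end{enumerate}
\end{theorem}

A \emph{run} of a set $C\subsetneq\bbZ_n$ is a maximal cyclic interval contained in $C$. A run is \emph{long} if it has at least two elements, and is a \emph{singleton} otherwise. We call $C$ \emph{scattered} if it has no long run. An element $x\notin C$ is \emph{next to} $C$ if $x-1$ or $x+1$ lies in $C$. Removing $C$ disconnects $W_n$ exactly when $C$ has at least two long runs.

\begin{lemma}\label{lem:nonfaces}
The nonfaces of $\Delta$ of size at most $m$ are the $m$-sets with at most one long run, the scattered $(m-1)$-sets, and the intervals of size $m-1$.
\end{lemma}

\begin{proof}
The statement about $m$-sets is immediate. Adding one element to a scattered set or to an interval gives at most one long run, so the listed $(m-1)$-sets are nonfaces.

Let $C$ be any other $(m-1)$-set. If it has two long runs, its complement is disconnected and contains a disconnected $k$-set. Otherwise $C$ has one long run $L$ and a singleton $s$. Since $C$ misses at least four elements, one of $s\pm1$ is not next to $L$. Adding that element gives a facet.

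Finally, every $(m-2)$-set extends to an $(m-1)$-set that is neither scattered nor an interval. To an interval, add an element that is not next to it. To any other set, add an end of a longest run of its complement.
\end{proof}

The facets that contain $\{0,1\}$ can be shelled, because $W_n-0-1$ is a squared path, and all cut complexes of squared paths are shellable \cite[Section~4]{B2}. We add the other facets in two rounds. In round $v=1$ we add those that contain $0$ but not $1$. In round $v=0$ we add those that avoid $0$.

In round $v$, put $Z=\{0,v\}$, and call a set $C\supseteq Z$ \emph{pending} if $C-v\in\Delta$ and $C\notin\Delta$. A \emph{block} is a pending set of size $m+1$. The facets of the round are the sets $B-v$, where $B$ is a block. Among the faces of $B-v$ that contain $Z-v$, those not present before the round are the sets $C-v$ with $C\subseteq B$ pending. Faces that do not contain $Z-v$ can be ignored, since $0$ is a cone point throughout round $1$.

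We will list blocks one at a time. A pending set is \emph{covered} once it lies in a listed block. A block is \emph{good} if its uncovered pending subsets have a unique minimal element, and this element is a proper subset of the block. Listing a good block is a shelling step, and it preserves the homotopy type. Once all pending sets of size at most $m$ are covered, the remaining facets can be added in any order, each along its whole boundary.

By Lemma~\ref{lem:nonfaces}, a pending $m$-set has exactly one long run. We divide the pending sets of size at most $m$ into three types.
\begin{itemize}
\item Type I: the scattered $(m-1)$-sets, and the $m$-sets that contain one of them. These occur only in round $0$.
\item Type II: the intervals of size $m-1$, and the $m$-sets that are neither intervals nor of Type I.
\item Type III: the intervals of size $m$.
\end{itemize}

\begin{lemma}\label{lem:types}
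Suppose that the covered pending sets of size at most $m$ are exactly those of Type I. Then those of Types II and III can be covered by listing good blocks.
\end{lemma}

\begin{proof}
Let $C$ be an $m$-set of Type II, with long run $L$. We claim that $L-y$ contains a long run whenever $y=v$ or $y\notin Z$. In round $1$ this holds because $Z\subseteq L$ and $C-1$ is not scattered. In round $0$ we have $|L|\ge4$, since otherwise $C-0$ would be scattered or $C$ would be of Type I. This proves the claim. Also $C$ has a singleton outside $Z$, because neither $C$ nor $C-v$ is an interval. It follows that every $m$-set containing $Z$ whose only long run is $L$ is pending of Type II. We cover these sets for one $L$ at a time.

Let $s\notin Z$ be a singleton of $C$, and suppose that $x=s\pm1$ is not next to $L$. By the claim, $C+x$ is a block. If the run of $C+x$ containing $x$ has three elements, then the only pending $m$-subset of $C+x$ is $C$. If that run has two elements, the pending $m$-subsets are $C$ and $C-s+x$; we call the passage between them a \emph{move}. The only possible pending $(m-1)$-subset is $L$, when $|L|=m-1$.

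Suppose that $|L|\le m-2$. Then moves take $C$ to a set with two singletons at distance two, and such a set is the only pending proper subset of some block. So we can cover the sets $C$ in increasing order of the number of moves needed, with one good block for each.

Suppose that $|L|=m-1$. The singleton then has $k-1\ge2$ possible positions, and they form a path. List the blocks $L\cup\{x,x+1\}$ in order along this path. For the first, the minimal uncovered set is $L$. Each later one has a single uncovered pending proper subset. Every interval $L\supseteq Z$ of size $m-1$ occurs in this case, so all sets of Type II are now covered.

If $C$ is of Type III, then $C-v$ has two runs, of lengths $a,a'\ge1$ with $a+a'=m-1\ge4$. First cover each $C$ with $a,a'\ge2$ by a block $C+x$, where $x$ is not next to $C$. Such an $x$ exists because $k\ge3$. If $a=1$ or $a'=1$, extend $C$ by one element on that side. The result is a block. It contains just one other interval of size $m$, which has run lengths $2$ and $m-3\ge2$ and is already covered. All these blocks are good.
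\end{proof}

We now set up notation for Type I. Put $q=m-2$. For a scattered set $N=\{0=c_0<c_1<\dots<c_q\}$, let $c_{q+1}=n$ and $g_i=c_i-c_{i-1}\ge2$. Define
\[
N^i=N\cup\{c_i-1\}
\]
for $1\le i\le q$, and also for $i=q+1$ when $g_{q+1}=2$. The sets $N^i$ are the $m$-sets of Type I. Each arises from exactly one pair $(N,i)$: to recover $N$, remove the first element of a run of length two, or the middle element of a run of length three. If $i\le q$ and $g_i\ge3$, let $N_i$ be the scattered set obtained from $N$ by lowering $c_i$ by one.

Suppose that $N^{ij}=N^i\cup N^j$ has two long runs. Then it is a block, and its pending $m$-subsets are
\begin{equation}\label{eq:square}
N^i,\qquad N^j,\qquad (N_i)^j\ \text{ if $N_i$ is defined},\qquad (N_j)^i\ \text{ if $N_j$ is defined}.
\end{equation}
Its pending $(m-1)$-subsets are $N$ and the scattered sets obtained from $N$ by lowering $c_i$, $c_j$ or both.

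\begin{proof}[Proof of Theorem~\ref{thm:W}]
Let $m\ge6$. We treat the sets $N$ in increasing order of $\sum_ic_i$. For each $N$, form a graph on the indices $i$ for which $N^i$ is defined, joining $i$ and $j$ when $N^{ij}$ has two long runs. Its edges include all pairs $i,j\le q$ with $|i-j|\ge2$, and also $\{2,q+1\}$ if $q+1$ is present. Since $q\ge4$, the graph is connected. Grow a spanning tree one edge at a time, and list the corresponding blocks.

By \eqref{eq:square} and induction, the pending proper subsets of $N^{ij}$ other than $N$, $N^i$ and $N^j$ are already covered. So the first block has minimal uncovered set $N$, and each later block has a single uncovered pending proper subset. Thus Type I is covered by good blocks. Lemma~\ref{lem:types}, applied in both rounds, shows that $\Delta$ is shellable.

There are $\frac n{n-j}\binom{n-j}j$ scattered $j$-sets. For $0\le p\le m-2$ there are $n\binom{k-1}p$ sets of size $m$ with one long run and $p$ singletons. Comparing $\Delta$ with the $(m-1)$-skeleton of the simplex by means of Lemma~\ref{lem:nonfaces}, we obtain
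\begin{equation}\label{eq:chi}
(-1)^{m-1}\tilde\chi(\Delta)=\beta(n,k)\qquad\text{for all }m\ge5.
\end{equation}
This proves (1).

Now let $m=5$, so that $q=3$. Start from the star of $0$, which is contractible, and carry out round $0$. List the blocks $N^{13}$, and then the blocks $N^{12}$ with $g_2\ge3$, each family in increasing order of $\sum_ic_i$. They are good by \eqref{eq:square}. The sets of Type I still uncovered are the $N^2$ with $g_2=2$, and the $N^4$. Each of the following blocks contains exactly two of them:
\[
\begin{array}{ll}
N^{23}\text{ with }g_2=2,\ g_3\ge3: & N^2\text{ and }(N_3)^2;\\
N^{24}\text{ with }g_2=2: & N^2\text{ and }N^4;\\
N^{i4}\text{ with }i\in\{1,2\},\ g_i\ge3: & N^4\text{ and }(N_i)^4.
\end{array}
\]
These pairs connect every uncovered set of Type I to $R=\{0,2,4,n-2,n-1\}$. Indeed, we can raise $c_3$ to $n-2$, pass from $N^2$ to $N^4$, and then lower $c_1$ and $c_2$.

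The boundary of the $3$-simplex $R-0$ is already present. Attach this simplex and regard $R$ as covered. The resulting space is homotopy equivalent to $\bbS^3$. A spanning tree grown from $R$ covers the rest of Type I by good blocks, and Lemma~\ref{lem:types} covers Types II and III. So, up to homotopy, $\Delta$ is obtained from $\bbS^3$ by attaching $4$-cells.

We next show that $H_3(\Delta;\mathbb Q)\ne0$. Orient each $5$-subset of $\bbZ_n$ by its cyclic order; this is well defined because a $5$-cycle is an even permutation. Define a cochain $\omega$ on the full simplex as follows. It is $1$ on scattered $5$-sets, it is $-1$ on $5$-sets whose only long run has length $3$ or $4$, and it is $0$ otherwise. For a $6$-set $Y$, the table gives the values $\omega(Y-y)$ as $y$ goes around $Y$, starting at the beginning of a longest run.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\text{long runs} & \text{values} & \text{long runs} & \text{values}\\ \hline
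\text{none} & 1,1,1,1,1,1 & (5) & -1,-1,0,-1,-1,0\\
(2) & 1,1,0,0,0,0 & (6),\ (3,3) & 0,-1,0,0,-1,0\\
(3) & 0,1,0,-1,-1,-1 & (3,2),\ (4,2) & \text{two consecutive }-1\text{'s, four }0\text{'s}\\
(4) & -1,0,0,-1,-1,-1 & (2,2),\ (2,2,2) & 0,0,0,0,0,0
\end{array}
\]
Every alternating sum is zero. So $\omega$ is a cocycle on the full simplex, and $\omega=\delta\phi$ for some $\phi$. Since $\omega$ vanishes on the facets of $\Delta$, the cochain $\phi$ restricts to a cocycle on $\Delta$. In the cycle
\[
z=\partial\big([0,1,2,4,6]+[0,2,3,4,6]\big)
\]
the term $[0,2,4,6]$ cancels, and the other terms are faces of $\Delta$ by Lemma~\ref{lem:nonfaces}. As $\phi(z)=-2$, we conclude that $H_3(\Delta;\mathbb Q)\neq0$.

Hence every $4$-cell is attached with degree zero, and $\Delta\simeq\bbS^3\vee\bigvee_b\bbS^4$ for some $b$. By \eqref{eq:chi}, $b=\beta(k+5,k)+1$, which expands to $(k-3)(k-2)(k+5)/6$.
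\end{proof}

\section{Conclusion and Further Directions}

The two usual descriptions of chordal graphs, by cycles and by elimination of vertices, lead to different classes when $k=3$. The first gives the Cohen--Macaulay $3$-cut complexes, after four graphs are excluded. The second gives the vertex decomposable ones.

Shellability lies strictly between these properties. We have decided it for planar graphs and for the graphs of Theorem~\ref{thm:surface}, but not for all graphs. Theorem~\ref{thm:Hasse} shows that a general criterion would have to detect fundamental groups. We do not know whether deciding shellability of $\Delta_3(G)$ is NP-complete.

For $k\ge4$ the Cohen--Macaulay cut complexes remain unclassified. It would be natural to begin with the analogue of Lemma~\ref{lem:class}. Among the graphs that are minimal with $\Delta_k(G)$ not Cohen--Macaulay, are there only finitely many with $H_{k-1}(\Gamma_k(G))=0$?

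\end{document}
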